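\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\St{\mathrm{S}_3}
\def\SL{\mathrm{SL}}
\def\ev{\mathrm{ev}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{An elementary proof of the simplicity of the Lyapunov spectrum of the Delecroix--Matheus origami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Delecroix et Matheus ont trouv\'e un origami de genre $3$ dont les exposants de Lyapunov sont simples et non nuls, bien que le crit\`ere de Forni ne s'y applique pas. Nous red\'emontrons leur r\'esultat \`a l'aide de deux fonctions sous-harmoniques, avec l'encadrement $0<\nu_3<1/3<\nu_2<2/3$.
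\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Delecroix and Matheus found a genus $3$ origami whose Lyapunov exponents are simple and nonzero, although Forni's criterion does not apply to it. We reprove their result by means of two subharmonic functions, and obtain the bounds $0<\nu_3<1/3<\nu_2<2/3$. The proof uses no simplicity criterion, no coding of the flow, no random matrix products and no Galois theory.
\end{abstract}

\section{Introduction}

A square-tiled surface, or \emph{origami}, is a finite cover of the flat torus branched only over the origin. Its $\SL(2,\RR)$-orbit is closed in the moduli space $\Omega\mathcal M_g$ of translation surfaces and is called a Teichm\"uller curve. Transporting homology classes along the Teichm\"uller flow defines the \emph{Kontsevich--Zorich} (KZ) \emph{cocycle}. For the Haar measure on the orbit, its Lyapunov exponents are $\pm\nu_1,\dots,\pm\nu_g$, with $1=\nu_1\ge\dots\ge\nu_g\ge0$.

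An origami splits into cylinders in each rational direction. The dimension of the span of their waist curves in homology is the \emph{homological dimension} of the direction. It depends only on the corresponding cusp, that is, on the orbit of the direction under the affine group. Forni related it to the exponents.

\begin{theorem}[\cite{F2}]\label{t.Forni}
For an ergodic affine $\SL(2,\RR)$-invariant measure on a stratum, the number of positive exponents of the KZ cocycle is at least the homological dimension of any completely periodic direction on a surface in the support.
\end{theorem}

Delecroix and Matheus \cite{DM} showed that this bound need not be attained. Their example is the origami $\St\in\Omega\mathcal M_3(2,2)$ made of eight squares, in which the right and upper neighbours of a square are given by
$$
\bar r=(1,2,3,4)(5,6,7,8)\quad\text{and}\quad \bar u=(1,2,3,5)(4,8,7,6).
$$
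This note gives a short proof of their two results on $\St$. The first says that Theorem~\ref{t.Forni} provides only two positive exponents.

\begin{proposition}\label{p.cusps}
The Teichm\"uller curve of $\St$ has exactly two cusps, and both have homological dimension $2$.
\end{proposition}

The second, which is the main one, says that there are three, all distinct. We prove it in a sharper form.

\begin{theorem}\label{t.main}
For the Haar measure on $\SL(2,\RR)\cdot\St$ one has $\nu_2+\nu_3=2/3$ and $0<\nu_3<1/3$. In particular,
$$1=\nu_1>\nu_2>\nu_3>0 .$$
\end{theorem}

\begin{remark}
A remark in \cite{DM} records, without proof, analogous statements for an origami of genus $4$. That example is not treated here.
\end{remark}

The proof in \cite{DM} applies the Galois-theoretic criterion of Matheus, M\"oller and Yoccoz \cite{MMY}, which rests on the work of Avila and Viana \cite{AV}. A later criterion of Eskin and Matheus \cite{EM} asks only for Zariski density of the monodromy. It rests on Furstenberg's work on Poisson boundaries and on theorems of Guivarc'h--Raugi and Goldsheid--Margulis. The inequality $\nu_3>0$ is also a case of the classification of zero exponents in genus $3$ by Aulicino, Benirschke and Norton \cite{ABN}.

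We use instead the ergodic theorems of Birkhoff and Oseledets and classical facts on Riemann surfaces. Fix a homology class of zero holonomy. On each surface of the Teichm\"uller disc there is, up to scale, one holomorphic form that is orthogonal to the flat form and has zero period on this class. We measure it in two ways. The logarithm of its $L^2$ norm is superharmonic, which gives $\nu_3>0$. The logarithm of the norm of its pair of values at the cone points is subharmonic, which gives $\nu_3<1/3$. The monodromy serves only to show that neither function is harmonic.

Several ingredients have precedents. Computing exponents by averages over hyperbolic circles is due to Kontsevich \cite{K} and Forni \cite{F1}. The function $k_1$ and the quadratic form $B$ below come from Forni's variational formulas \cite{F1,FMZ}. The value of $\nu_2+\nu_3$, which we recover along the way, is known from \cite{EKZ,CM}. Evaluating forms at the cone points underlies the Weierstrass filtration of Yu and Zuo \cite{YZuo}. Exponents are compared with slopes of the Hodge bundle in \cite{Y,EKMZ}, and the defect in this comparison is studied in \cite{DD,YZha}. Yu \cite{Y} deduced simplicity in $\Omega\mathcal M_3^{hyp}(4)$ from that comparison. For $\St$ the two nontrivial slopes both equal $1/3$, so the comparison alone does not separate the exponents, and strict inequalities are needed.

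\section{Proof of the results for $\St\in\Omega\mathcal M_3^{odd}(2,2)$}

Write $H_1(\St;\RR)=H_1^{st}\oplus V$, where $V$ is the space of classes of zero holonomy and $H_1^{st}$ is its symplectic orthogonal. The plane $H_1^{st}$ carries the exponents $\pm1$. We denote by $\pm\nu_2,\pm\nu_3$, with $\nu_2\ge\nu_3\ge0$, those of the four-dimensional space $V$.

For $z=x+iy\in\HH$, replace each square by the parallelogram with sides $1$ and $z$. This gives a Riemann surface $X_z$ with a holomorphic form $\omega_z$. The affine group $\Gamma$ of $\St$ preserves $V$ and acts on $\HH$ through a finite index subgroup of $\mathrm{PSL}(2,\ZZ)$. Each $\phi\in\Gamma$ is a biholomorphism $X_z\to X_{\phi z}$ that pulls $\omega_{\phi z}$ back to a multiple of $\omega_z$. We give $\HH$ curvature $-1$, so that $\Delta=y^2(\partial_x^2+\partial_y^2)$ and the Teichm\"uller flow follows geodesics at speed $2$.

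We begin with a criterion for growth. Given a point $o\in\HH$ and a function $f$, let $m_R(f)$ be the mean of $f$ on the circle of centre $o$ and radius $R$. Put $\Lambda(f)=\lim_{R\to\infty}m_R(f)/R$ when the limit exists. For smooth $f$, Green's formula reads
\begin{equation}\label{e.Green}
\frac{d}{dR}\,m_R(f)=\frac1{2\pi\sinh R}\int_{D(o,R)}\Delta f .
\end{equation}
Thus $\Lambda(f)=0$ for harmonic $f$. Also $\Lambda(\log y)=-1$, because $\Delta\log y=-1$ and the disc $D(o,R)$ has area $2\pi(\cosh R-1)$.

\begin{lemma}\label{l.growth}
Let $k\ge0$ be a continuous $\Gamma$-invariant function on $\PP(V)\times\HH$. Assume that, for every $v$, the function $k(v,\cdot)$ is real-analytic and not identically zero. If $\Delta f=k(v,\cdot)$ for some $v$, then $\liminf_{R\to\infty} m_R(f)/R>0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that the discs of radius $\varepsilon$ about the points of $\Gamma o$ are disjoint. By analyticity and the compactness of $\PP(V)$, the integrals $\int_{D(o,\varepsilon)}k(w,\cdot)$, $w\in\PP(V)$, have a positive lower bound. By invariance, the same bound holds for the integral of $\Delta f$ over each of the discs.

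For large $R$, the disc $D(o,R)$ contains at least $\mathrm{const}\cdot e^R$ of them. (For $\SL(2,\ZZ)$ and $o=i$, a matrix with entries $a,b,c,d$ moves $i$ by a distance $R$ given by $2\cosh R=a^2+b^2+c^2+d^2$. Coprime pairs $(c,d)$ have positive density, and each can be completed with $a^2+b^2\le c^2+d^2$. Moving $o$ or passing to finite index changes only the constant.) Hence the right side of \eqref{e.Green} is bounded below by a positive constant for large $R$.
\end{proof}

\bigskip

We now describe the surface. The squares $\bar u(\bar r(j))$ and $\bar r(\bar u(j))$ have the same lower left corner. So there are four vertices: the cone point $p$, which is the lower left corner of the squares $2,4,5$; the cone point $q$, which is that of $1,6,8$; and the lower left corners of $3$ and of $7$, which are regular.

The permutation $\sigma=(1,8,3,6)(2,7)$ satisfies $\sigma\circ\bar r=\bar u\circ\sigma$ and $\sigma\circ\bar u=\bar r^{-1}\circ\sigma$. It therefore defines a quarter turn $\sigma\in\Gamma$. The half turn $\iota=\sigma^2$ permutes the squares by $(1,3)(6,8)$. It fixes the centres of the squares $2,4,5,7$ and all four vertices. By the Riemann--Hurwitz formula, \emph{$\iota$ is a hyperelliptic involution of every $X_z$, and it fixes $p$ and $q$}. In particular it acts by $-1$ on homology.

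\begin{proof}[Proof of Proposition \ref{p.cusps}]
The permutation $(1,5)(2,6)(3,7)(4,8)$ commutes with $\bar r$ and conjugates $\bar u$ to $\bar u\circ\bar r^{-2}=(1,5,6,7)(2,8,4,3)$. So the shear $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ lies in the Veech group. Together with the quarter turn it generates the theta group, under which every rational direction is equivalent to $(1,0)$ or to $(1,1)$.

In the direction $(1,0)$ the cylinders are the rows $\{1,2,3,4\}$ and $\{5,6,7,8\}$. Their waist curves have the same holonomy, but cross the column $\{1,2,3,5\}$ three times and once respectively. They are therefore independent.

In the direction $(1,1)$, the closed lines through the midpoints of bottom sides correspond to the cycles $(1,3,8)$, $(2,5,4)$, $(6)$, $(7)$ of $\bar u\circ\bar r$, and each cylinder contains one of these lines. The involution $\iota$ exchanges the first two lines, and also the last two, reversing their direction. Since it acts by $-1$ on homology, the four lines give only two classes. These are nonzero, and they are independent because they cross the first row twice and not at all respectively.

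The ratio of circumferences is $1$ in the first direction and $3$ in the second, so the two cusps are distinct.
\end{proof}

The table below lists two waist curves $\gamma_j,\gamma_j'$ in each of four directions. A curve is described by the sides, bottom (b) or left (l), whose midpoints it crosses. The last two lines are the images of the first two under $\sigma$. Hence, in each direction, every waist curve is homologous to $\gamma_j$ or to $\gamma_j'$. The class $c_j$ spans the intersection of $V$ with the plane of $\gamma_j$ and $\gamma_j'$.
$$
\begin{array}{c|c|l|l|l}
j&\text{direction}&\gamma_j&\gamma_j'&c_j\\ \hline
1&(1,0)&\text{l}:1,2,3,4&\text{l}:5,6,7,8&\gamma_1-\gamma_1'\\
2&(1,1)&\text{b}:1,3,8;\ \ \text{l}:2,4,5&\text{b}:7;\ \ \text{l}:8&\gamma_2-3\gamma_2'\\
3&(0,1)&\text{b}:1,2,3,5&\text{b}:4,6,7,8&\gamma_3-\gamma_3'\\
4&(-1,1)&\text{b}:4,5,7;\ \ \text{l}:4,5,7&\text{b}:3;\ \ \text{l}:3&3\gamma_4'-\gamma_4
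\end{array}
$$
Horizontal and vertical curves cross at the centres of their common squares. All other crossings are at common midpoints. For $(j,l)=(1,2),(1,3),(1,4),(2,3),(2,4),(3,4)$, the intersection matrices of $(\gamma_j,\gamma_j')$ with $(\gamma_l,\gamma_l')$ are thus
$$
\begin{pmatrix}2&0\\1&1\end{pmatrix},\
\begin{pmatrix}3&1\\1&3\end{pmatrix},\
\begin{pmatrix}1&1\\2&0\end{pmatrix},\
\begin{pmatrix}2&1\\0&1\end{pmatrix},\
\begin{pmatrix}2&1\\1&0\end{pmatrix},\
\begin{pmatrix}1&1\\2&0\end{pmatrix}.
$$
This gives $c_j\cdot c_l=4$ whenever $j<l$. The matrix $(c_j\cdot c_l)$ has Pfaffian $16$, so the $c_j$ form a basis of $V$.

In the $j$th direction, some product $\tau_j$ of positive Dehn twists along all the waist curves is affine. On homology, $\tau_jw-w$ is a combination of $(\gamma_j\cdot w)\gamma_j$ and $(\gamma'_j\cdot w)\gamma'_j$ with positive coefficients. Since $\tau_j$ preserves $V$, we get for $w\in V$ and $n\ge1$
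\begin{equation}\label{e.twist}
\tau_j^nw=w+n\,t_j(w)\,c_j,\qquad\text{where } t_j(w)\ne0\text{ if }c_j\cdot w\ne0 .
\end{equation}

\begin{lemma}\label{l.irred}
The $\Gamma$-orbit of a nonzero $v\in V$ is not contained in a finite union of proper subspaces.
\end{lemma}

\begin{proof}
Finite unions of subspaces are Zariski closed and stable under intersection, so there is a smallest one containing $\Gamma v$. The group $\Gamma$ permutes its maximal subspaces. Let $W$ be one that contains $v$. It is invariant under a power of each $\tau_j$. Some $c_j\cdot v$ is nonzero, so $c_j\in W$ by \eqref{e.twist}. As $c_l\cdot c_j\neq0$ for $l\ne j$, every $c_l$ lies in $W$. Hence $W=V$.
\end{proof}

\bigskip

Next we express the exponents through periods. Let $F_z$ be the plane of holomorphic forms on $X_z$ that are orthogonal to $\omega_z$ for the norm $\|\eta\|^2=\frac i2\int\eta\wedge\bar\eta$. These are the holomorphic forms with zero periods on $H_1^{st}$, so a nonzero element of $F_z$ has a nonzero period on $V$.

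A real symplectic basis $(a_1,a_2,b_1,b_2)$ of $V$ determines a basis $\eta_1,\eta_2$ of $F_z$, holomorphic in $z$, by the conditions $\int_{a_l}\eta_j=\delta_{jl}$. By Riemann's bilinear relations, the matrix $Z_{jl}(z)=\int_{b_l}\eta_j$ is symmetric, and $Y=\Im Z$ is the Gram matrix of $\eta_1,\eta_2$. The Hodge norm on $V$ is the dual norm $\|v\|_z=\sup_{0\ne\eta\in F_z}|\int_v\eta|/\|\eta\|$. The Gram matrix of $a_1,a_2$ is therefore $Y^{-1}$, and
\begin{equation}\label{e.Gram}
\|a_1\|_z^2=\frac{Y_{22}}{\det Y},\qquad \|a_1\wedge a_2\|_z^2=\frac1{\det Y}.
\end{equation}
For real $s\ne0$, the function $s^TZs$ maps $\HH$ to $\HH$. By the Schwarz--Pick lemma, $\log(s^TYs)$ is $1$-Lipschitz. So the logarithms of the norms in \eqref{e.Gram} are Lipschitz, uniformly in the basis, and Oseledets' theorem applies. Along almost every geodesic ray $(z_R)_{R\ge0}$, and for almost every symplectic basis, it gives
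$$
\frac1R\log\|a_1\|_{z_R}^2\to\nu_2,\qquad \frac1R\log\|a_1\wedge a_2\|^2_{z_R}\to\nu_2+\nu_3 .
$$
Indeed, both limits hold for a symplectic basis adapted to the Oseledets splitting, and each fails only when $a_1$, respectively $a_1\wedge a_2$, lies in a certain linear subspace. The bad bases thus form a proper algebraic subset of a connected manifold, a copy of $\mathrm{Sp}(4,\RR)$.

Let $h(z)=\max_{A\in\SL(2,\ZZ)}\Im(Az)\ge\sqrt3/2$ be the height of $z$ in the cusp. The function $\log h$ is $1$-Lipschitz and integrable on the modular surface. By Birkhoff's theorem, $\frac1R\log h(z_R)\to0$ along almost every ray.

By Fubini's theorem, we can fix a point $o$ and a symplectic basis for which these three limits hold along almost every ray from $o$. Dominated convergence and \eqref{e.Gram} then give
\begin{equation}\label{e.exponents}
\Lambda(\log Y_{22})=-\nu_3,\qquad \Lambda(\log\det Y)=-\nu_2-\nu_3,\qquad \Lambda(\log h)=0 .
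\end{equation}

\bigskip

We turn to the second norm. Near $p$ and $q$ choose coordinates $\zeta_p,\zeta_q$, continuous in $z$, in which $\omega_z=d(\zeta^3)$. For a holomorphic form $\eta$ on $X_z$, put
$$
\ev(\eta)=\Big(\frac{\eta}{d\zeta_p}(p),\ \frac{\eta}{d\zeta_q}(q)\Big)\in\CC^2 .
$$
If $\eta$ is holomorphic in $z$, so is $\ev(\eta)$. The following estimate is proved in Appendix~\ref{a.compare}.

\begin{lemma}\label{l.compare}
There is a constant $C$ such that, for all $z\in\HH$ and $\eta\in F_z$,
$$
\frac{1}{C\,h(z)}\,\|\eta\|^2\ \le\ y^{1/3}\,|\ev(\eta)|^2\ \le\ C\,h(z)\,\|\eta\|^2 .
$$
In particular, $\ev\colon F_z\to\CC^2$ is an isomorphism.
\end{lemma}

Let $v\in V$ be nonzero. The forms in $F_z$ with zero period on $v$ make up a line. For any symplectic basis with $a_1=v$, this line is generated by $\eta_2$. Write $\ev(\eta_2)=(\alpha,\beta)$ and define
\begin{align*}
k_1(v,z)&=-\Delta\log\|\eta_2\|^2=-\Delta\log Y_{22}=\frac{y^2|Z_{22}'|^2}{Y_{22}^2},\\
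k_2(v,z)&=\Delta\log|\ev(\eta_2)|^2=\frac{4y^2|\alpha\beta'-\beta\alpha'|^2}{(|\alpha|^2+|\beta|^2)^2},
\end{align*}
where primes denote derivatives in $z$.

\begin{lemma}\label{l.strict}
The functions $k_1$ and $k_2$ are well defined on $\PP(V)\times\HH$ and satisfy the hypotheses of Lemma~\ref{l.growth}.
\end{lemma}

\begin{proof}
Another holomorphic generator of the same line changes both logarithms by a harmonic function. So $k_1$ and $k_2$ are well defined, and they are nonnegative and real-analytic on $\PP(V)\times\HH$.

An element of $\Gamma$ preserves $\|\cdot\|$. It fixes or exchanges $p$ and $q$, and multiplies $\zeta_p^3$ and $\zeta_q^3$ by the same nonvanishing holomorphic function of $z$. It therefore changes $\ev$ only by a nonvanishing holomorphic scalar, by a cube root of unity in each coordinate, and possibly by exchanging the coordinates. Hence $k_1$ and $k_2$ are $\Gamma$-invariant, and $(\alpha/\beta)^3$ is preserved or inverted.

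Suppose now that $k_1(v,\cdot)$ or $k_2(v,\cdot)$ vanishes identically. We shall find a point $z$ and finitely many lines in $F_z$ such that each $w\in\Gamma v$ is annihilated by one of these lines. This contradicts Lemma~\ref{l.irred}.

If $k_2(v,\cdot)\equiv0$, then $(\alpha/\beta)^3$ is a constant $\kappa\in\PP^1(\CC)$, and the corresponding ratio for any $w\in\Gamma v$ is $\kappa^{\pm1}$. Take any $z$. Since $\ev$ is an isomorphism, at most six lines of $F_z$ have such a ratio.

If $k_1(v,\cdot)\equiv0$, fix a symplectic basis. The matrix $Z$ is not constant, for otherwise the Hodge norm would be constant and so $\Gamma$-invariant, contrary to \eqref{e.twist}. Take $z$ with $Z'(z)\ne0$ and consider the nonzero quadratic form
$$
B(s_1\eta_1+s_2\eta_2)=s^TZ'(z)\,s
$$
on $F_z$. It does not depend on the symplectic basis. Indeed, if $\eta=s_1\eta_1+s_2\eta_2$ is any holomorphic section, the cup product of its cohomology class with the derivative of that class is $s^T(Zs)'-(Zs)^Ts'=s^TZ's$. For $w\in\Gamma v$, use a basis with $a_1=w$. Since $k_1(w,z)=0$, we get $B(\eta_2)=Z_{22}'(z)=0$. So $w$ is annihilated by an isotropic line of $B$, and there are at most two such lines.
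\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We use the point and the basis of \eqref{e.exponents}. Let $E(z)$ be the matrix with columns $\ev(\eta_1)$ and $\ev(\eta_2)$. It is holomorphic and invertible, so $\log|\det E|$ is harmonic. Lemma~\ref{l.compare} gives
\begin{align*}
\log\det Y&=\tfrac23\log y+\log|\det E|^2+O(\log(Ch)),\\
\log Y_{22}&=\tfrac13\log y+\log|\ev(\eta_2)|^2+O(\log(Ch)).
\end{align*}
Apply $\Lambda$, using \eqref{e.exponents} and $\Lambda(\log y)=-1$. We obtain
$$
\nu_2+\nu_3=\tfrac23,\qquad \nu_3=\Lambda(-\log Y_{22}),\qquad \tfrac13-\nu_3=\Lambda(\log|\ev(\eta_2)|^2).
$$
The last two functions have Laplacians $k_1(a_1,\cdot)$ and $k_2(a_1,\cdot)$. By Lemmas~\ref{l.growth} and~\ref{l.strict}, both values of $\Lambda$ are positive. Hence $0<\nu_3<\frac13<\nu_2<\frac23<1=\nu_1$.
\end{proof}

These bounds and the value of the sum agree with the experimental values $\nu_2\simeq0.5879$ and $\nu_3\simeq0.0787$ reported in \cite{DM}.

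\appendix

\section{Proof of Lemma \ref{l.compare}}\label{a.compare}

Here $C$ denotes various absolute constants. The shortest nonzero vector of $\ZZ+z\ZZ$ has length $\sqrt{y/h}$. Define $\rho>0$ by $\rho^3=\frac13\sqrt{y/h}$. The closed disc of radius $\rho^3$ about the origin embeds in $\CC/(\ZZ+z\ZZ)$. So $\zeta=\zeta_p$ is a coordinate on a closed disc $D=\{|\zeta|\le\rho\}$ in $X_z$. The mean value inequality gives
$$\pi\rho^2\Big|\frac{\eta}{d\zeta}(p)\Big|^2\le\|\eta\|^2,$$
and likewise at $q$. Thus $y^{1/3}|\ev(\eta)|^2\le Ch^{1/3}\|\eta\|^2$, which implies the right-hand inequality.

For the left-hand one, note that $\iota$ acts by $\zeta\mapsto-\zeta$ and that $X_z/\iota$ is a sphere. So there is a meromorphic function $f_p$ on $X_z$ whose only pole is $p$, with $f_p=\zeta^{-2}+\psi$ on $D$, where $\psi$ is holomorphic and $\psi(p)=0$. Let $M=\max_D|\psi|$. By the Schwarz lemma,
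$$|f_p|\le4\rho^{-2}+M/2$$
on the circle $|\zeta|=\rho/2$. By the maximum principle, this bound holds on all of $X_z\setminus\{|\zeta|<\rho/2\}$, and in particular on $\partial D$. Hence $M\le5\rho^{-2}+M/2$, that is, $M\le10\rho^{-2}$.

It follows that $|f_p|\le10\rho^{-2}$ outside $D$, while $f_p\omega_z=3\,d\zeta+\psi\omega_z$ on $D$. Since $\|\omega_z\|^2=8y$ and $\rho^3\le\sqrt y$,
$$
\|f_p\omega_z\|\le3\sqrt\pi\,\rho+10\rho^{-2}\sqrt{8y}\le C\rho^{-2}\sqrt y .
$$
The same bound holds for the analogous function $f_q$.

The forms $f_p\omega_z$, $f_q\omega_z$, $\omega_z$ are holomorphic, and their images under $\ev$ are $(3,0)$, $(0,3)$, $(0,0)$. They are therefore a basis of the holomorphic forms on $X_z$. So a form $\eta\in F_z$ with $\ev(\eta)=(\alpha,\beta)$ is the orthogonal projection of $\frac13(\alpha f_p+\beta f_q)\omega_z$ onto $F_z$. Consequently
$$
\|\eta\|^2\le C\rho^{-4}y\,|\ev(\eta)|^2\le Ch^{2/3}y^{1/3}|\ev(\eta)|^2,
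$$
which implies the left-hand inequality. \qed

\end{document}
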